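# A short proof of the cube law for polluted bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner, Holroyd and Sivakoff proved that modified bootstrap percolation on $\mathbb Z^3$ with threshold three, seed density $p$ and obstacle density $q$ changes behaviour at $q\approx p^3$, up to logarithms. We give short, self-contained proofs of both halves of their theorem. The blocking half needs no protective surface, and it works for the standard rule and in every dimension. For the growth half we give a short proof of the threshold-two theorem of Gravner and Holroyd, which the original argument cites.

## 1. Introduction

Each site of $\mathbb Z^d$ is independently a *seed* (initially occupied) with probability $p$, *closed* with probability $q$, and empty otherwise. Closed sites and occupied sites never change. At each time step, an empty site becomes occupied if

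- (*standard rule*) it has at least $r$ occupied neighbours, or
- (*modified rule*) it has occupied neighbours in at least $r$ different coordinate directions.

Let $\mathcal C$ be the connected component of the origin in the set of eventually occupied sites. If the origin is never occupied, $\mathcal C=\emptyset$.

**Theorem 1.** *Let $r=d$. The following hold for both rules.*

(i) *Let $d=3$. If $p,q\to0$ with $q=o\big(p^3(\log p^{-1})^{-3}\big)$, then $\mathbb P(|\mathcal C|=\infty)\to1$.*

(ii) *For each $d\ge2$ there are $C,p_0>0$ such that, if $0<p<p_0$ and $Cp^d\le q\le 1/2$, then*
$$\mathbb P(|\mathcal C|=\infty)=0\qquad\text{and}\qquad \mathbb P(\mathcal C\neq\emptyset)=O\big(p(\log p^{-1})^d\big).$$

For $d=3$ and the modified rule, this contains all of Theorem 1 of Gravner, Holroyd and Sivakoff [GHS].

### Previous work

Gravner and McDonald [GM] introduced the model and found the scaling $q\approx p^2$ for $d=r=2$. The modified rule in two dimensions has a logarithmic correction [GHLS].

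The proof of (ii) in [GHS] encloses the origin in a protected set. It constructs a random octahedral shell, attaches cuboids to its faces, plates to its edges and rare "keystones" to its corners, and checks that these pieces protect one another. Part (i) is deduced there from the main theorem of Gravner and Holroyd [GH]. That theorem is proved by passing occupation through a renormalised network of finite surfaces with different orientations.

For the standard rule, [GHS] obtained (ii) only for $q>Cp^2$. As I recall it, Ding, Yang and Zhuang [DYZ] later obtained the power $p^d$ for that rule by coarse-graining. I have not been able to consult their text. I therefore claim no priority for the extra generality in (ii), or for the idea of passing to a subcritical growth process on blocks. General methods for controlling subcritical processes are multi-scale renormalisation [BBPS] and Toom contours [HS].

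### What is new

The contribution is the proof.

- **Part (ii)** rests on one lemma about a single closed site (Lemma 3) and one short induction (Lemma 4). These reduce the problem to counting walks. No surface, multi-scale analysis, contour formalism, stochastic domination or correlation inequality is needed.
- **Part (i)** rests on the observation that a finite nucleus can fill a single stepped surface (Lemma 6). This replaces the network of surfaces in [GH].

The only outside result used is that a product measure is ergodic under a nonzero translation.

Several ideas are borrowed. The guards of Section 2 (called nice vertices in [GHS]), the comparison with threshold two, and the reduction in Section 3.1 come from [GHS]. Merging boxes is a standard device going back to [AL]. The bookkeeping in Lemma 4 is a stripped-down form of Toom's [T]; see also [G, HS]. The surface in Section 3 is built by the method of [DDGHS]. It is filled layer by layer as in [GH], and we conclude as in van Enter's argument [vE].

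### Notation

Distances are measured in the sup norm $\|\cdot\|$. The words *neighbour*, *path* and *connected* refer to the nearest-neighbour graph. We write $\mathbf 1=(1,\dots,1)$, and $x\le y$ for the coordinatewise order. The *height* of $x$ is
$$h(x)=x_1+\dots+x_d.$$
Given a scale $L$, the *block* $z\in\mathbb Z^d$ is the cube $Q_z=Lz+\{0,\dots,L-1\}^d$. Heights of blocks and distances between blocks are those of their indices. Constants in $O(\cdot)$ depend only on $d$.

## 2. Blocking: proof of (ii)

We use only two properties shared by both rules. Closed sites are never occupied. An occupied site that is not a seed has at least $d$ neighbours that were occupied strictly earlier.

We first set aside a set $D$ that accounts for the harmless growth near seeds. We then show that, in a typical block, occupation outside $D$ must be preceded by such occupation in both a higher and a lower block nearby. Growth of this kind cannot travel far.

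### 2.1 Growth near seeds

Let $m=(2d)^d$. Start from the set of seeds, ignore which sites are closed, and perform $m$ rounds of the following operation: add every site that has at least two neighbours in the current set. Call the result $D$. Whether $x\in D$ depends only on the seeds within distance $m$ of $x$, and $x\notin D$ if there are none.

Call a site *crowded* if more than $d$ seeds lie within distance $2m$ of it. This has probability $O(p^{d+1})$.

**Lemma 2.** *Suppose $x$ is not crowded. Then at most $m$ sites of $D$ lie within distance $m$ of $x$. If also $x\notin D$, then $x$ has at most one neighbour in $D$.*

*Proof.* Deleting the seeds farther than $2m$ from $x$ does not change $D$ within distance $m$ of $x$. So we may assume that there are at most $d$ seeds in all.

Regard each seed as a box. While two boxes are within distance $2$, replace them by the smallest box containing both. By induction, a box formed from $j$ seeds has at most $2j-1$ sites along each side. The union $U$ of the final boxes therefore has at most $m$ sites.

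No site outside $U$ has two neighbours in $U$. So the process defining $D$ stays in $U$, and it stabilises within $m$ rounds. Both claims follow. ∎

### 2.2 The effect of one closed site

Let $\delta\in(0,1)$ be a constant, chosen in Section 2.4. Put $p_0=\delta/(2m)$ and $L=\lceil\delta/p\rceil$, so that $2m<L\le2\delta/p$ for $p<p_0$.

The *cross* of a site $u$ is $\{u+te_i: 1\le i\le d,\ |t|\le 2dL\}$. A *guard* is a closed site with no seed within distance $m+1$ of its cross. Thus no site on the cross of a guard has a neighbour in $D$.

A block $z$ is *good* if

- each of $Q_{z+\mathbf 1}$ and $Q_{z-\mathbf 1}$ contains a guard, and
- no block within distance $2d$ of $z$ contains a crowded site.

Otherwise it is *bad*. A block is *invaded* at the first time, if any, that it contains an occupied site outside $D$.

**Lemma 3.** *If a good block $z$ is invaded, then there are blocks $z^-,z^+$ within distance $2d$ of $z$, both invaded strictly earlier, with $h(z^-)<h(z)<h(z^+)$.*

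*Proof.* Translate so that $z=0$. Take a guard $u\in Q_{\mathbf 1}$ and consider the simplex
$$\Delta=\{y: y\le u,\ h(y)\ge0\}\supset Q_0.$$
Every $y\le u$ with $h(y)\ge-1$ satisfies $0\le u_i-y_i\le h(u)+1\le2dL$ for all $i$. Such a site therefore lies in a block within distance $2d$ of $0$, and it is not crowded.

Let $y$ be an earliest occupied site of $\Delta\setminus D$. It is occupied no later than block $0$ is invaded. It is not a seed, so at least $d$ of its neighbours were occupied earlier.

Let $j$ be the number of coordinates in which $y$ agrees with $u$. Exactly $j$ neighbours of $y$ lie outside the orthant $\{w:w\le u\}$.

- We cannot have $j=d$, because $u$ is closed.
- If $j=d-1$, then $y$ is on the cross of $u$, so it has no neighbour in $D$.
- If $j\le d-2$, then $y$ has at most one neighbour in $D$, by Lemma 2.

So at most $d-1$ neighbours of $y$ lie in $D$ or outside the orthant. Hence some neighbour $w\le u$ with $w\notin D$ was occupied before $y$. By the choice of $y$ we have $w\notin\Delta$, so $h(w)=-1$. The block $z^-$ containing $w$ has $Lh(z^-)\le h(w)<0$, and is as required.

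The reflection $y\mapsto(L-1)\mathbf 1-y$ maps each $Q_v$ to $Q_{-v}$. So the same argument with the guard in $Q_{-\mathbf 1}$ gives $z^+$. ∎

For each good invaded block $z$, fix such blocks $z^\pm$ and call them its *parents*.

### 2.3 Invasion forces a walk rich in bad blocks

Say that two blocks are *linked* if they are within distance $4d$. In particular, the two parents of a block are linked.

A *walk* $W$ is a finite sequence of blocks, repetitions allowed, in which consecutive blocks are linked. Write $|W|$ for its number of steps and $\beta(W)$ for the number of *distinct* bad blocks it visits. Let $K=4d^2+1$, so that one step changes the height by at most $K-1$.

Let $X$ be the set of blocks that are bad or invaded.

**Lemma 4.** *If two blocks are joined by a walk in $X$, then they are joined by a walk $W$ with $|W|\le K\beta(W)$.*

*Proof.* Call $T\subset X$ *tight* if for all $a,b\in T$ there is a walk $W$ in $T$ from $a$ to $b$ with
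$$|W|+h(b)-h(a)\le K\big(\beta(W)-1\big).\tag{1}$$
We make three observations.

(a) *A single bad block is tight.* Use the walk with no steps.

(b) *If $T$ is tight and contains both parents of $z$, then $T\cup\{z\}$ is tight.* Given $a,b\in T\cup\{z\}$, replace $a$ by $z^-$ if $a=z$, and replace $b$ by $z^+$ if $b=z$. Take a walk in $T$ satisfying (1) for the new endpoints, and extend it to the original endpoints. Each added step lowers $h(b)-h(a)$ by at least $1$, so (1) is preserved.

(c) *If $T_1,T_2$ are disjoint and tight, and some $u\in T_1$ is linked to some $v\in T_2$, then $T_1\cup T_2$ is tight.* By symmetry it suffices to treat $a\in T_1$ and $b\in T_2$. Take walks $W_1$ in $T_1$ from $a$ to $u$ and $W_2$ in $T_2$ from $v$ to $b$, both satisfying (1). Join them by the step from $u$ to $v$ to form $W$. Disjointness gives $\beta(W)=\beta(W_1)+\beta(W_2)$. Adding the two inequalities gives
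$$|W|+h(b)-h(a)\le K\big(\beta(W)-2\big)+1+h(v)-h(u)\le K\big(\beta(W)-1\big).$$

Now take the blocks of the given walk, together with their parents, their parents' parents, and so on. This set is finite, because invasion times strictly decrease. Insert its blocks one at a time: first the bad ones, then the good ones in order of invasion time. Each good block is then inserted after its parents.

We claim that at every stage, each component of the inserted set under links is tight. A new bad block is tight by (a). The parents of a new good block lie in one component, and the block can be added to that component by (b). In either case, the other components linked to the new block are then absorbed one at a time by (c). This proves the claim.

Finally, name the two given blocks $a,b$ so that $h(a)\le h(b)$, and apply (1). ∎

### 2.4 Such walks are unlikely

Let $\varepsilon$ be the probability that a block is bad. A block contains no closed site with probability at most $e^{-qL^d}$. Given the set of closed sites, every other site is a seed with probability $p/(1-q)\le2p$. So the lexicographically first closed site of a block fails to be a guard with conditional probability $O(pL)$. Therefore
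$$\varepsilon\le 2e^{-qL^d}+O(pL)+O(p^{d+1}L^d)\le 2e^{-C\delta^d}+O(\delta).\tag{2}$$

Whether a block is bad depends only on the initial states in blocks within distance $2d+2$ of it. Hence blocks that are congruent modulo $4d+5$ are bad independently. There are $M=(4d+5)^d$ residue classes, so any $k$ distinct blocks are all bad with probability at most $\varepsilon^{k/M}$.

Let $E_n$ be the event that some walk $W$, starting within distance $1$ of block $0$, has $|W|=n\le K\beta(W)$. Summing over the walk and its set of bad blocks gives
$$\mathbb P(E_n)\le 3^d(8d+1)^{dn}\,2^{n+1}\,\varepsilon^{n/(KM)}\le2^{-n}\qquad(n\ge1),\tag{3}$$
provided $\varepsilon$ is below a constant depending only on $d$. By (2), we can ensure this by fixing $\delta$ small and then $C$ large.

### 2.5 Conclusion

For $n\ge1$ let $\Lambda_n=[-8dnL,8dnL]^d$. Suppose that $\mathcal C\not\subset\Lambda_n$, so that in particular $|\mathcal C|>m$.

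The block of each $x\in\mathcal C$ is then within distance $1$ of a block of $X$. Indeed, if $x$ is crowded, its own block is bad. Otherwise, by connectedness, at least $m+1$ sites of $\mathcal C$ lie within distance $m$ of $x$. By Lemma 2 one of them is outside $D$, and its block is invaded.

Choose such a block of $X$ for each site on a path in $\mathcal C$ from the origin to the complement of $\Lambda_n$. Consecutive choices are within distance $3$, so they form a walk in $X$. Its endpoints satisfy $\|a\|\le1$ and $\|b-a\|\ge8dn-2>4dn$. Every walk from $a$ to $b$ thus has more than $n$ steps, so by Lemma 4 some $E_k$ with $k>n$ occurs. By (3),
$$\mathbb P(\mathcal C\not\subset\Lambda_n)\le2^{-n}.\tag{4}$$
Letting $n\to\infty$ gives $\mathbb P(|\mathcal C|=\infty)=0$.

Next suppose that $\mathcal C\subset\Lambda_n$ and that no site of $\Lambda_n$ is crowded. Then $\mathcal C\subset D$, since an earliest occupied site of $\mathcal C\setminus D$ would have at least $d\ge2$ neighbours in $D$, contrary to Lemma 2. Since $\mathbb P(0\in D)=O(p)$, we obtain from (4)
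$$\mathbb P(\mathcal C\ne\emptyset)\le2^{-n}+O\big((nL)^dp^{d+1}\big)+O(p)=2^{-n}+O(n^dp).$$
Taking $n=\lceil\log_2p^{-1}\rceil$ proves (ii). ∎

## 3. Growth: proof of (i)

The following is the theorem of Gravner and Holroyd [GH] in three dimensions. We prove it in Sections 3.2–3.4.

**Proposition 5.** *Consider the modified rule with threshold $2$ on $\mathbb Z^3$, with seed density $\pi>0$ and closed density $\varepsilon$. Then $\mathbb P(|\mathcal C|=\infty)\ge1-O(\varepsilon^{1/4})$, uniformly in $\pi$.*

### 3.1 Proposition 5 implies (i)

Use blocks of side $L=\lceil3p^{-1}\log p^{-1}\rceil$. Call a block a *seed* if all its sites are seeds. Call it *closed* if it contains a closed site, or if one of its $3L^2$ axis-parallel lines of $L$ sites contains no seed. These two states are mutually exclusive, and different blocks are independent. The two probabilities are
$$\pi=p^{L^3}>0,\qquad \varepsilon\le qL^3+3L^2p^3\to0.$$

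Suppose a block $z$ is not closed, and that neighbouring blocks in two different coordinate directions eventually fill, say $z-e_1$ and $z-e_2$. Treat the lines of $Q_z$ parallel to $e_3$ in increasing order of $x_1+x_2$. By induction, every site $x$ of the current line has eventually occupied neighbours $x-e_1$ and $x-e_2$. So occupation spreads along the line from its seed, and $Q_z$ fills.

Thus every block that becomes occupied under the modified threshold-$2$ rule on blocks is eventually filled in the original process. Proposition 5 now gives (i).

### 3.2 A surface with no closed sites

From now on we work in the setting of Proposition 5. We may assume that $\theta:=\varepsilon^{1/4}\le1/8$.

Let $A$ be the set of sites that can be reached from the half-space $\{h<0\}$ by zero or more steps of the following kinds:

- a step $-e_1$, $-e_2$ or $-e_3$;
- a step $+\mathbf 1$ that lands on a closed site.

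Put
$$S=(A+\mathbf 1)\setminus A,\qquad A'=\mathbb Z^3\setminus(A+\mathbf 1).$$
The sets $A,S,A'$ partition $\mathbb Z^3$. For the order $\le$, the set $A$ is a down-set and $A'$ is an up-set. By construction no site of $S$ is closed, and
$$\text{there are no }x\in A\text{ and }y\in A'\text{ with }y\le x+\mathbf 1.\tag{5}$$

Suppose $x\in A$ and $h(x)\ge0$. A shortest route from $\{h<0\}$ to $x$ visits distinct sites. If it has $n$ steps, $k$ of them equal to $+\mathbf 1$, then $3k-(n-k)>h(x)$. So it requires $k>(n+h(x))/4$ specified sites to be closed. At most $4^n$ sequences of $n$ steps end at $x$, whence
$$\mathbb P(x\in A)\le\sum_{n\ge1}4^n\theta^{\,n+h(x)}\le8\theta\cdot8^{-h(x)}.$$

Let $G$ be the event that $h(x)<\|x\|/2$ for all $x\in A$. A union bound gives
$$\mathbb P(G^c)\le8\theta\sum_{x\in\mathbb Z^3}8^{-\|x\|/2}=O(\theta).$$
On $G$ we have $0\notin A$, so $0\in S$. On $G$ we also have
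$$x\in A\ \text{ if }\ h(x)<-\tfrac12\|x\|-4,\qquad x\in A'\ \text{ if }\ h(x)>\tfrac12\|x\|+4.\tag{6}$$

If $x\in S$, then $x-e_2\in S$ or $x+e_1\in S$. Indeed, if $x-e_2\notin S$ then $x-e_2\in A$, so $x+e_1\notin A'$ by (5), while $x+e_1\notin A$ because $x\notin A$. Both moves increase $x_1-x_2$, so every site of $S$ lies on an infinite path in $S$.

It therefore suffices to show that, when $\mathbb P(G)>0$, almost surely all of $S$ is eventually occupied.

### 3.3 One seed fills one layer

**Lemma 6.** *Assume $G$, and let $n\ge20$. Let $B$ be a box and $F$ a layer of thickness one added to one of its faces, with*
$$[-n,n]^3\subset B\subset B\cup F\subset[-n-1,n+1]^3.$$
*There is a set $Y\subset S\cap F$ with $|Y|\ge n/4$, determined by $B$, $F$ and the closed sites, with the following property. If $Y$ contains a seed and all of $S\cap B$ is eventually occupied, then so is all of $S\cap F$.*

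*Proof.* We use only (5), (6), the monotonicity of $A$ and $A'$, and the absence of closed sites in $S$. These properties are preserved by permuting coordinates, and by the map $x\mapsto-x$ with $A$ and $A'$ interchanged. So we may assume that $F$ is the top layer, in the plane $x_3=n+1$. Define
$$Y=\{x\in F:\ x-e_3\notin A,\ x\notin A'\}.$$
By monotonicity, every $x\in Y$ satisfies $x\in S$ and $x-e_3\in S\cap B$.

*$Y$ is large.* For each integer $j\in[-n,-3n/4]$, (6) gives $(j,-n,n)\in A$ and $(j,n,n)\notin A$. So for some $t\in(-n,n]$ we have $(j,t-1,n)\in A$ and $(j,t,n)\notin A$. Then $(j,t,n+1)\in Y$ by (5). Hence $|Y|\ge n/4$.

*$Y$ is connected.* Let $x,y\in Y$. If they are comparable, every monotone path between them lies in $Y$. Otherwise we may assume $x_1<y_1$ and $x_2>y_2$. Both $x-e_2$ and $x+e_1$ lie in $F$ and are closer to $y$ in graph distance.

One of these two sites is in $Y$. Indeed, if $x-e_2\notin Y$ then $x-e_2-e_3\in A$, so $x+e_1\notin A'$ by (5), and hence $x+e_1\in Y$. Induction on the graph distance now connects $x$ to $y$ within $Y$.

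*$Y$ fills.* Each $x\in Y$ has the eventually occupied neighbour $x-e_3$. One occupied neighbour within the layer is therefore enough to occupy $x$. So occupation spreads from the seed through the connected set $Y$.

*The rest of $S\cap F$ fills.* Let $x\in(S\cap F)\setminus Y$. Then $x-e_3\in A$, so $x+e_1$ and $x+e_2$ lie in $S$ by (5). They also lie in $F$. To see this, note that $x_2+x_3\ge0$, so (6) gives
$$x_1\le h(x)\le\tfrac12(n+1)+4<n,$$
and likewise $x_2<n$. By downward induction on height in the finite set $S\cap F$, both $x+e_1$ and $x+e_2$ are eventually occupied. Hence so is $x$. ∎

### 3.4 The whole surface fills

Condition on the set of closed sites, and suppose that $G$ holds. The sites of $S$ are then seeds independently, each with probability at least $\pi$.

Enlarge the cube $[-20,20]^3$ one layer at a time, using six layers to pass from $[-n,n]^3$ to $[-n-1,n+1]^3$. The sets $Y$ given by Lemma 6 are disjoint from each other and from the initial cube. So with conditional probability at least
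$$\pi^{41^3}\prod_{n\ge20}\big(1-(1-\pi)^{n/4}\big)^6>0,$$
every site of $S\cap[-20,20]^3$ is a seed and every $Y$ contains a seed. In that case all of $S$ is eventually occupied, by Lemma 6.

Thus, if $\mathbb P(G)>0$, the event that all of $S$ is eventually occupied has positive probability. This event is invariant under translation by $e_1-e_2$, because that translation preserves the half-space $\{h<0\}$. By ergodicity it has probability one.

We conclude that $\mathbb P(|\mathcal C|=\infty)\ge\mathbb P(G)\ge1-O(\varepsilon^{1/4})$. This proves Proposition 5 and completes the proof of Theorem 1. ∎
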